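# Bipartite Stochastic Matching with Small Probabilities: Optimal Ratios in the Random Order and I.I.D. Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online bipartite matching with probing, commitment and arbitrary patience, measured against the best adaptive offline probing algorithm. Borodin, MacRury and Rakheja proved a ratio of $1-1/e$ for a known stochastic graph or type distribution, and $1/e$ for an unknown edge weighted graph in random order. They asked what can be achieved when the edge probabilities are vanishingly small. We determine the answer for random order and i.i.d. arrivals. As the largest edge probability tends to $0$, uniformly in the graph size, the weights and the patience values:

1. With offline vertex weights, the optimal ratio tends to $\Gamma_V=1-e^{1-e}\approx0.8206$.
2. With edge weights, the optimal ratio tends to the value $\Gamma_E$ of an explicit concave variational problem, and $0.695<\Gamma_E<0.703$.

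Both ratios are attained by efficient algorithms which do not know the graph. Neither can be improved by an algorithm which knows the graph or the type distribution. The proofs rest on a relaxation of the benchmark by a configuration LP with random capacities.

## 1 Introduction

In the stochastic matching problem of Chen et al. [7], each edge exists independently with a known probability. An algorithm learns whether an edge exists only by probing it, and it must take the edge when the probe succeeds. A patience value limits the number of probes at a vertex. Bansal et al. [1] and Mehta and Panigrahi [22] introduced online bipartite versions. A main application is advertising, where an edge probability is the chance of a click. These probabilities are small, and much of the literature therefore studies the limit in which they vanish [15, 17, 22].

Borodin, MacRury and Rakheja [3] handled arbitrary patience through a configuration LP. For edge weights, they obtained $1-1/e$ for a known graph in random order and for known i.i.d. arrivals, and $1/e$ for an unknown graph in random order. They also showed that no analysis against their LP can beat $1-1/e$, by an example with vanishing probabilities. Their open problems ask for a stronger LP, whether $1-1/e$ is ever optimal, and whether small probabilities allow better ratios.

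We find the optimal ratios for small probabilities in all three of these settings, for both vertex and edge weights. The ratios do not depend on the setting, so advance knowledge of the input has no value in the worst case. For an unknown edge weighted graph, the guarantee rises from $1/e$ to about $0.70$. To our knowledge, no ratio above $1-1/e$ was known for arbitrary patience in any of these settings, even for small probabilities.

We do not determine the optimal ratios for arbitrary probabilities. The closest earlier work is discussed in Section 2.1, and further work in Appendix C.

## 2 Preliminaries and Techniques

A **stochastic graph** $G$ has offline vertices $U$ and $n$ online vertices $V$. Each pair $(u,v)$ has a weight $w_{u,v}\ge0$ and is active independently with probability $p_{u,v}$. At most $\ell_v$ edges of $v\in V$ may be probed, and an active probed edge must be matched if both ends are free. The graph is **vertex weighted** if $w_{u,v}=w_u$ for all $u,v$. It is **$\varepsilon$-small** if every $p_{u,v}\le\varepsilon$. No bound is placed on $\ell_v$, so an online vertex may still be matched with probability close to $1$. Throughout,
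$$\varepsilon\le2^{-8},\qquad \gamma:=\varepsilon^{1/8},$$
and $O(\cdot)$ hides only absolute constants.

The **committal benchmark** knows $G$ and probes edges adaptively in any order, subject to patience and commitment. Its optimal expected value is $\mathrm{OPT}(G)$. An online algorithm knows $U$ and $n$. It sees the weights, probabilities and patience of $v$ when $v$ arrives, and must finish with $v$ before the next arrival. We write $\mathrm{ALG}$ for its expected value.

In the **random order model** (ROM), $V$ arrives in uniformly random order, and $G$ may be known or unknown. In the **i.i.d. model**, the $n$ arrivals are drawn from a known or unknown distribution on types. The benchmark is then the expectation of $\mathrm{OPT}$ on the graph drawn. By conditioning on the multiset of arrivals, a guarantee for unknown graphs in ROM holds in all of these models. We prove our positive results there.

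We give the online vertices independent uniform arrival times in $[0,1]$. The algorithm generates these itself by sorting $n$ uniform samples. Let $V_t$ be the set of vertices which have arrived by time $t$.

A **string** for $v$ is a possibly empty sequence $\mathbf s=(u_1,\dots,u_k)$ of distinct offline vertices with $k\le\ell_v$ and every $p_{u_i,v}>0$. Probing it until the first success matches $v$ to $u_i$ with probability
$$q_v^{\mathbf s}(u_i):=p_{u_i,v}\prod_{j<i}(1-p_{u_j,v}).$$
Set $q_v^{\mathbf s}(u)=0$ for $u\notin\mathbf s$. For $g\in\mathbb R_{\ge0}^U$, define
$$\Phi_v(g):=\max_{\mathbf s}\sum_{u}g_u\,q_v^{\mathbf s}(u).$$
This function is monotone, convex and positively homogeneous. A maximizing string can be computed in polynomial time [5].

Finally, we use the threshold description of probes from [22]. Let $Z=(Z_u)_{u\in U}$ be independent $\mathrm{Exp}(1)$ variables, and put $d_{u,v}:=-\ln(1-p_{u,v})$. The **load** $L_u$ is the sum of $d_{u,v}$ over the failed probes to $u$ so far. A probe $(u,v)$ to an unmatched $u$ is declared successful when $Z_u\le L_u+d_{u,v}$. Given the history, $Z_u-L_u$ is $\mathrm{Exp}(1)$ for every unmatched $u$, so the outcomes have the correct law.

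### 2.1 A Review of the Technical Contributions

The LP of [3] gives every offline vertex capacity $1$. This is the expected amount of probing that the vertex absorbs before it is matched. We give $u$ the random capacity $Z_u$ instead.

Exponential capacities were recently used by Dütting, Feldman and Molina [12] for classical matching with known Poisson arrivals. They prove that a scheduling problem with such capacities has the same offline value as the matching problem, and they obtain the optimal ratio $1-e^{1-e}$. Their policy follows a conditional expectation of an offline allocation. It needs the arrival law and is not polynomial time. We borrow their potential function in Section 3, and their use of conditional expectations in Section 4. Three further ideas are needed.

First, the benchmark must be related to the random LP. Running it on thresholds $Z$ does not give an LP solution, because $Z$ reveals which probes of $v$ will fail, and a patient vertex could exploit this. We instead run it on a noisy copy of $Z$. A martingale argument shows that the remaining information is almost worthless to each online vertex.

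Second, the probes received by $u$ can only increase with the threshold of $u$. This lets us treat every weight level of $u$ separately, without any substitutes condition on the online vertices.

Third, the algorithms must work without knowing $G$. For vertex weights, it suffices to maximize the drift of the potential greedily. For edge weights, we solve an LP on the arrivals seen so far, following Kesselheim et al. [18, 19]. We also discard offline vertices, as in vertex attenuation [6]. The discard rates are chosen so that the remaining set is *exactly independent* of the set of past arrivals.

### 2.2 Defining an LP with Random Capacities

For $c\in\mathbb R^U_{\ge0}$, consider the configuration LP of [3] with capacities $c$. It chooses a distribution $x_v$ on strings for each $v$. Writing $q_{u,v}:=\sum_{\mathbf s}x_v(\mathbf s)q_v^{\mathbf s}(u)$ for the **marginals**,
$$\mathrm{LP}(G,c):=\max\Big\{\sum_{u,v}w_{u,v}\,q_{u,v}\ :\ \sum_vq_{u,v}\le c_u\ \ \forall u\in U\Big\}.$$
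Deleting an entry from a string does not decrease the probabilities of the other entries. Hence LP duality gives
$$\mathrm{LP}(G,c)=\min_{\alpha\ge0}\ \sum_uc_u\alpha_u+\sum_v\Phi_v\big((w_{\cdot,v}-\alpha)^+\big).\tag{2.1}$$
The dual constraints do not involve $c$, so the LP is solvable in polynomial time as in [3].

**Theorem 2.1.** *For every $\varepsilon$-small $G$ there are nonnegative functions $y_{u,v}=y_{u,v}(Z)$ with the following properties.*

1. *Each $y_{u,v}$ is nondecreasing in $Z_u$, and $\sum_vy_{u,v}\le Z_u$.*
2. *$W:=\mathbb E\sum_{u,v}w_{u,v}y_{u,v}\ge(1-2\gamma)\,\mathrm{OPT}(G)$.*
3. *Let $\mathcal G\subseteq\sigma(Z)$ be a $\sigma$-algebra, and let $z$ and $c$ be $\mathcal G$-measurable. Suppose that for all $u,v$,*
$$0\le z_{u,v}\le\mathbb E[y_{u,v}\mid\mathcal G],\qquad\sum_vz_{u,v}\le c_u,\qquad0<\mathbb E[c_u^2]\le6\,\mathbb E[c_u]^2<\infty .$$
*Then $\mathbb E\sum_{u,v}w_{u,v}z_{u,v}\le(1+18\gamma)\,\mathbb E[\mathrm{LP}(G,c)]$.*

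The proof is in Appendix A. Taking $\mathcal G=\sigma(Z)$, $z=y$ and $c=Z$ gives
$$\mathbb E[\mathrm{LP}(G,Z)]\ge(1-O(\gamma))\,\mathrm{OPT}(G).\tag{2.2}$$

### 2.3 An Overview of the Results

A **pace** is a nondecreasing, absolutely continuous function $m:[0,1]\to[0,1]$ with $m(0)=0$. One should think of $m(t)$ as the fraction of $U$ used by time $t$. For $\theta\in[0,\infty]$ and $a\in[0,1]$, define
$$N_\theta(a):=\int_0^\theta\min\{e^{-z},1-a\}\,dz,\qquad F_\theta(m):=\int_0^1\min\{m'(t),N_\theta(m(t))\}\,dt .$$
The function $N_\theta$ is concave and nonincreasing, so $F_\theta$ is concave. Also
$$N_\infty(a)=(1-a)(1-\ln(1-a)).$$
The pace which solves $m'=N_\infty(m)$ is $1-e^{1-e^t}$. Our two constants are
$$\Gamma_V:=1-e^{1-e},\qquad\Gamma_E:=\sup_{m}\ \inf_{0<\theta<\infty}\ \frac{F_\theta(m)}{1-e^{-\theta}} .$$

**Lemma 2.2.**

1. *$0.695<\Gamma_E<0.703$.*
2. *There is a piecewise linear pace $m$, depending only on $\gamma$, with $\gamma/2\le m'\le1$ and $m(1)\le5/6$, such that $F_\theta(m)\ge(1-7\gamma)\Gamma_E(1-e^{-\theta})$ for all $\theta\in[0,\infty]$.*
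3. *For each $\lambda>\Gamma_E$, there are finitely many $\theta_j\in(0,\infty)$ and $\nu_j>0$ such that every pace satisfies $\sum_j\nu_jF_{\theta_j}(m)\le\lambda\sum_j\nu_j(1-e^{-\theta_j})$.*

The proof is in Appendix B. Our results concern $\varepsilon$-small graphs with arbitrary patience.

1. Theorem 3.1 gives the ratio $\Gamma_V-O(\varepsilon^{1/8})$ when:
   - the stochastic graph is unknown;
   - online vertices arrive in random order;
   - offline vertices have weights.
2. Theorem 4.1 gives the ratio $\Gamma_E-O(\varepsilon^{1/8})$ when:
   - the stochastic graph is unknown;
   - online vertices arrive in random order;
   - edges have weights.
3. Theorems 3.2 and 4.5 show that these constants cannot be exceeded for any $\varepsilon>0$. This holds even for a known graph in ROM, and for known i.i.d. arrivals.

Some restriction on the probabilities is necessary in both positive results. If probability $1$ is allowed, the secretary problem limits the edge weighted ratio to $1/e$. Likewise, the unweighted ratio for an unknown distribution is then strictly below $\Gamma_V$ [12].

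## 3 Vertex Weights: Unknown Stochastic Graphs with ROM Arrivals

### 3.1 Defining the Probing Algorithm

> **Algorithm 1 (Vertex Weights).** When $v$ arrives at time $t$:
> 1. Give each unmatched $u$ the value $w_u\exp\big(-(e^{1-t}-1)L_u\big)$.
> 2. Find a string of unmatched vertices which maximizes the expected value for $v$.
> 3. Probe it until the first success, and update the loads.

With unit patience, equal weights and equal probabilities, the algorithm probes a least loaded unmatched neighbour. It is then the Stochastic Balance algorithm of [22], and does not need to know $n$.

**Theorem 3.1.** *On every vertex weighted $\varepsilon$-small graph in ROM, Algorithm 1 satisfies $\mathrm{ALG}\ge(\Gamma_V-O(\gamma))\,\mathrm{OPT}(G)$.*

*Proof.* Generate the probe outcomes from thresholds $Z$ which are independent of the arrival times. Write $k=e^{1-t}$, and define
$$\varphi(t,L):=1-e^{-(1+L)(k-1)},\qquad\psi(t,L):=k\,e^{-(1+L)(k-1)} .$$
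Then $\partial_t\varphi=-(1+L)\psi$ and $\varphi(1,L)=0$. In particular, $\int_0^1\psi(t,0)\,dt=\varphi(0,0)=\Gamma_V$.

Give $u$ the potential $w_u$ if it is matched, and $w_u\varphi(t,L_u)$ otherwise. The total potential starts at $\Gamma_V\sum_uw_u$ and ends at the weight of the matching. Let
$$g_u(t):=w_u\,\psi(t,L_u)\,\mathbf 1[u\text{ is unmatched at time }t].$$
Between arrivals, the potential of $u$ decreases at rate $(1+L_u)g_u(t)$. By memorylessness, this rate has expectation $\mathbb E[Z_ug_u(t)]$.

A probe of probability $p$ to an unmatched $u$ increases its expected potential by
$$w_ue^{-(1+L_u)(k-1)}\big(1-(1-p)^k\big)\ \ge\ p(1-p)^{k-1}g_u(t)\ \ge\ (1-2\varepsilon)\,p\,g_u(t).$$
The values used by the algorithm are proportional to $g(t)$. Thus an arrival of $v$ at time $t$ increases the expected potential by at least $(1-2\varepsilon)\Phi_v(g(t))$. Each $v\notin V_t$ arrives at rate $1/(1-t)$.

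Let $q_{u,v}=q_{u,v}(Z)$ be $(1-2\varepsilon)$ times the marginals of an optimal solution to $\mathrm{LP}(G,Z)$. For every $g\ge0$, we have $(1-2\varepsilon)\Phi_v(g)\ge\sum_uq_{u,v}g_u$. Put
$$Y_u:=\sum_{v\in V}q_{u,v}\le Z_u,\qquad\widehat Y_u(t):=\frac1{1-t}\sum_{v\notin V_t}q_{u,v}.$$
Integrating the expected change of the potential gives
$$\mathrm{ALG}\ge\sum_u\Big(\Gamma_Vw_u+\int_0^1\mathbb E\big[g_u(t)\big(\widehat Y_u(t)-Z_u\big)\big]dt\Big).\tag{3.1}$$

The set $V_t$ is independent of $Z$, and $q_{u,v}\le\varepsilon$. Hence
$$\mathbb E[\widehat Y_u(t)]=\mathbb E[Y_u],\qquad\mathbb E\big[(\widehat Y_u(t)-Y_u)^2\big]\le\frac{\varepsilon\,\mathbb E[Y_u]}{1-t}.$$

Write $g_u(t)=w_u(\psi(t,0)-D_u(t))$. Then $0\le D_u(t)\le1$, and $D_u(t)\le2L_u$ while $u$ is unmatched. Let $a_u$ be the probability that $u$ is eventually matched. A probe adds $-(1-p)\ln(1-p)\le p$ to the load in expectation, so the expected final load is at most $a_u$. It follows that $\mathbb E[D_u(t)^2]\le3a_u$.

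Using $D_u(t)(Z_u-Y_u)\ge0$ and the Cauchy–Schwarz inequality,
$$\mathbb E\big[g_u(t)\big(\widehat Y_u(t)-Z_u\big)\big]\ge w_u\psi(t,0)\big(\mathbb E[Y_u]-1\big)-w_u\sqrt{\frac{3\varepsilon\,a_u\,\mathbb E[Y_u]}{1-t}} .$$
Substitute this into (3.1), and use $2\sqrt{ab}\le a+b$. This gives
$$\mathrm{ALG}\ge\big(\Gamma_V-\sqrt{3\varepsilon}\big)\sum_uw_u\mathbb E[Y_u]-\sqrt{3\varepsilon}\,\mathrm{ALG}.$$
Since $\sum_uw_u\mathbb E[Y_u]=(1-2\varepsilon)\mathbb E[\mathrm{LP}(G,Z)]$, the theorem follows from (2.2). ∎

### 3.2 A Matching Negative Result

Both of our hard instances have $M$ offline vertices and a fixed finite set of types. The number of copies of each type tends to infinity in fixed proportions. In the i.i.d. version, these numbers are the arrival rates, so each type arrives $1\pm o(1)$ times its rate with probability $1-o(1)$.

Let $\pi$ be the vector of type frequencies, and let $\pi_i$ be the conditional law of the $i$-th type given the past. In the i.i.d. model, $\pi_i=\pi$. In ROM, $\pi_i$ is the frequency vector of a uniformly random set of $n-i+1$ vertices. In both cases,
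$$\frac1n\sum_{i=1}^n\mathbb E\|\pi_i-\pi\|_1\to0.\tag{3.2}$$
The **pace of an algorithm** is the piecewise linear function $m$ for which $m(i/n)$ is the expected fraction of $U$ matched after $i$ arrivals.

The next instance uses the degree distribution of Chierichetti et al. [10]. Their benchmark sees the realized graph, whereas ours must probe. It succeeds by imitating the peeling decoder of Luby [20].

**Theorem 3.2.** *For every $\varepsilon>0$, no algorithm has ratio greater than $\Gamma_V$ on $\varepsilon$-small graphs, in ROM with a known graph or in the known i.i.d. model. This holds even with unit patience, unit weights and equal edge probabilities.*

*Proof.* Fix $\sigma\in(0,1)$. Choose $D$ so that
$$\sigma+\sum_{j=1}^{D-1}\frac{\mu^j}j\ge\frac\sigma2-\ln(1-\mu)\qquad\text{for all }0\le\mu\le1-\sigma.\tag{3.3}$$
Let $b_1=\sigma$, and let $b_d=1/(d(d-1))$ for $2\le d\le D$. Each tuple in $U^d$ with $d\le D$ is a type, and has $\lceil b_dM^{1-d}/p\rceil$ copies. A copy has unit patience and an edge of probability $p$ to each entry of its tuple. We let $p\to0$, and then $M\to\infty$.

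*Online algorithms.* If a fraction $\mu$ of $U$ is matched, then a fraction $1-\mu^d$ of the $d$-tuples have an unmatched entry. Moreover,
$$\sum_db_d(1-\mu^d)\le\sigma+N_\infty(\mu).$$
By Jensen's inequality and (3.2), the pace of any algorithm satisfies $m'\le\sigma+N_\infty(m)$, up to an error whose integral is $o(1)$. Since $N_\infty$ is nonincreasing, comparison with $1-e^{1-e^t}$ gives $m(1)\le\Gamma_V+\sigma+o(1)$.

*The benchmark.* While some unused online vertex has exactly one unmatched neighbour, probe that edge. Generate the outcomes from thresholds $Z$. Suppose that the process stops with a matched fraction $\mu\le1-\sigma$.

Fix an unmatched $u$. Consider an online vertex whose tuple has $u$ in one coordinate and matched vertices in all the others. It has been used, and it can only have been used on $u$. There are $d(\mu M)^{d-1}$ such tuples of length $d$, so
$$L_u\ge(1-o(1))\sum_dd\,b_d\,\mu^{d-1}.$$
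By (3.3), all $(1-\mu)M$ unmatched vertices have $Z_u>\sigma/3-\ln(1-\mu)$.

By the Glivenko–Cantelli theorem, with probability $1-o(1)$ the fraction of such thresholds is at most $e^{-\sigma/3}(1-\mu)+o(1)$, simultaneously for all $\mu$. This is less than $1-\mu$, a contradiction. The benchmark therefore obtains at least $(1-\sigma-o(1))M$. Letting $\sigma\to0$ completes the proof. ∎

## 4 Edge Weights: Unknown Stochastic Graphs with ROM Arrivals

### 4.1 Defining the Probing Algorithm

Fix the pace $m$ of Lemma 2.2(2), and set $\eta(t):=m'(t)/(1-m(t))$. Then $\gamma/2\le\eta\le6$.

For $S\subseteq V$, let $G[S]$ be the stochastic graph induced on $U\cup S$. For each $S$, each $R\subseteq U$ and each $t>0$, fix an optimal solution $x^{S,R,t}$ to
$$\mathrm{LP}\big(G[S],\ t\eta(t)\mathbf 1_R\big).$$
The choice must not depend on the order in which $S$ arrived. To ensure this, give the online vertices independent random labels, and pass $S$ to a deterministic solver in label order. We condition on the labels from now on.

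Let $q^{S,R,t}_{u,v}$ be the marginals of this solution, and put
$$\rho_u^{S,R,t}:=\frac1t\sum_{v\in S}q^{S,R,t}_{u,v}\le\eta(t).$$

> **Algorithm 2 (Edge Weights).** Set $R\leftarrow U$. Give each $u\in U$ an independent Poisson clock of rate $\eta(t)$.
> 1. When $v$ arrives at time $t$, draw a string from $x_v^{V_t,R,t}$ and probe it until the first success. If $v$ is matched to $u$, remove $u$ from $R$.
> 2. When the clock of $u\in R$ rings at time $t$, remove $u$ from $R$ with probability $1-\rho_u^{V_t,R,t}/\eta(t)$.

Only vertices of $R$ are probed, and these are unmatched, so the algorithm respects commitment. It solves at most $n+6|U|$ LPs in expectation.

**Theorem 4.1.** *On every $\varepsilon$-small graph in ROM, Algorithm 2 satisfies $\mathrm{ALG}\ge(\Gamma_E-O(\gamma))\,\mathrm{OPT}(G)$.*

The proof uses three lemmas. Let $R_t$ denote the set $R$ at time $t$.

**Lemma 4.2.** *For each $t<1$, the sets $V_t$ and $R_t$ are independent, and $R_t$ contains each $u$ independently with probability $1-m(t)$. Moreover,*
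$$\mathrm{ALG}=\int_0^1\frac1t\,\mathbb E\big[\mathrm{LP}\big(G[V_t],t\eta(t)\mathbf 1_{R_t}\big)\big]\,dt .$$

*Proof.* The pair $(V_t,R_t)$ is a finite Markov chain whose rates are bounded on compact subsets of $[0,1)$. Its law $f$ is the unique solution of the forward equation. With $t$ suppressed, this equation is
$$\begin{aligned}f'(S,R)={}&-\frac{n-|S|}{1-t}f(S,R)+\sum_{v\in S}\frac{f(S-v,R)}{1-t}\Big(1-\sum_{u\in R}q_{u,v}^{S,R}\Big)\\&+\sum_{v\in S}\sum_{u\notin R}\frac{f(S-v,R+u)}{1-t}\,q^{S,R+u}_{u,v}\\&-\sum_{u\in R}\big(\eta-\rho_u^{S,R}\big)f(S,R)+\sum_{u\notin R}\big(\eta-\rho_u^{S,R+u}\big)f(S,R+u).\end{aligned}$$
Let
$$P(S)=t^{|S|}(1-t)^{n-|S|},\qquad Q(R)=(1-m)^{|R|}m^{|U\setminus R|},$$
and substitute $f=PQ$. Since $P(S-v)/(1-t)=P(S)/t$, the terms containing $q$ cancel the terms containing $\rho$. The right-hand side becomes
$$P'(S)Q(R)+P(S)\,\eta\Big(\sum_{u\notin R}Q(R+u)-|R|\,Q(R)\Big)=P'(S)Q(R)+P(S)Q'(R).$$
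The initial conditions agree, so $f=PQ$.

Reward is therefore collected at the expected rate
$$\sum_{S,R}\sum_{v\in S}\frac{P(S-v)Q(R)}{1-t}\sum_uw_{u,v}q_{u,v}^{S,R}=\frac1t\sum_{S,R}P(S)Q(R)\,\mathrm{LP}\big(G[S],t\eta\mathbf 1_R\big).\qquad∎$$

The next lemma compares the LP on the observed vertices with the LP on all of $G$.

**Lemma 4.3.** *For fixed $R\subseteq U$, $\eta>0$ and $t\in(0,1)$,*
$$\frac1t\,\mathbb E\big[\mathrm{LP}(G[V_t],t\eta\mathbf 1_R)\big]\ge\Big(1-2\sqrt{\frac{\varepsilon}{t\eta}}\Big)\mathrm{LP}(G,\eta\mathbf 1_R).$$

*Proof.* Put $b=t\eta$. We may assume $\varepsilon\le b$. Let $q$ be optimal marginals for $\mathrm{LP}(G,\eta\mathbf 1_R)$, and let $H_u=\sum_{v\in V_t}q_{u,v}$. For $v\in V_t$, define
$$z_{u,v}:=\frac{b\,q_{u,v}}{\max\{b,H_u\}}\ge q_{u,v}\Big(1-\frac{(H_u-b)^+}b\Big).$$
Then $z\le q$, and $z$ respects the capacities $b\mathbf 1_R$. Using $w\le\alpha+(w-\alpha)^+$ in (2.1) gives
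$$\mathrm{LP}(G[V_t],b\mathbf 1_R)\ge\sum_{u}\sum_{v\in V_t}w_{u,v}z_{u,v}.$$

Condition on $v\in V_t$, which has probability $t$. Vertex $v$ contributes at most $\varepsilon$ to $H_u$. The other vertices contribute a sum with mean at most $b$ and variance at most $\varepsilon b$. So the conditional expectation of $(H_u-b)^+$ is at most $\varepsilon+\sqrt{\varepsilon b}\le2\sqrt{\varepsilon b}$. The lemma follows. ∎

We now use the monotonicity in Theorem 2.1. For a weight level $s\ge0$, let
$$Y_u^s:=\sum_{v:\,w_{u,v}>s}y_{u,v}.$$
Since $Y_u^s\le Z_u$, we may define $\theta_u^s\in[0,\infty]$ by
$$1-e^{-\theta_u^s}=\mathbb E[Y_u^s\mid Z_{-u}],$$
where $Z_{-u}$ denotes the thresholds of the other vertices. Thus
$$W=\sum_u\int_0^\infty\mathbb E\big[1-e^{-\theta_u^s}\big]ds.\tag{4.1}$$

**Lemma 4.4.** *For almost every $t$, we have $(1+18\gamma)\,\mathbb E[\mathrm{LP}(G,\eta(t)\mathbf 1_{R_t})]\ge K(t)$, where*
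$$K(t):=\sum_u\int_0^\infty\mathbb E\big[\min\{m'(t),N_{\theta_u^s}(m(t))\}\big]ds .$$

*Proof.* Suppress $t$, and put $x=-\ln(1-m)$. By Lemma 4.2, the set $R:=\{u:Z_u>x\}$ has the law of $R_t$. We apply Theorem 2.1(3) with $\mathcal G=\sigma(R)$ and $c=\eta\mathbf 1_R$. The moment condition holds because $1-m\ge1/6$.

For $u\notin R$, set $z_{u,v}=0$. For $u\in R$, take the amounts $\mathbb E[y_{u,v}\mid R]$ in decreasing order of weight, and truncate when their total reaches $\eta$. Then
$$\sum_vw_{u,v}z_{u,v}=\mathbf 1[u\in R]\int_0^\infty\min\{\eta,\mathbb E[Y_u^s\mid R]\}\,ds .$$

Fix $u$ and $s$. Write $\theta=\theta_u^s$ and $B:=\mathbb E[Y_u^s\,\mathbf 1[Z_u>x]\mid Z_{-u}]$. By independence and Jensen's inequality,
$$\mathbb E\big[\mathbf 1[u\in R]\min\{\eta,\mathbb E[Y_u^s\mid R]\}\big]=\mathbb E\big[\min\{m',\mathbb E[B\mid R\setminus\{u\}]\}\big]\ge\mathbb E[\min\{m',B\}].$$
It remains to show that $B\ge N_\theta(m)$.

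Fix $Z_{-u}$, and view $Y_u^s-\min\{Z_u,\theta\}$ as a function of $Z_u$. It has mean zero. It is nonpositive for $Z_u\le\theta$ and nondecreasing for $Z_u\ge\theta$. So it changes sign at most once, from negative to positive, and its integral over any event $\{Z_u>x\}$ is nonnegative. Therefore
$$B\ge\mathbb E\big[\min\{Z_u,\theta\}\mathbf 1[Z_u>x]\mid Z_{-u}\big]=\int_0^\theta e^{-\max\{z,x\}}dz=N_\theta(m).\qquad∎$$

*Proof of Theorem 4.1.* By (4.1) and Lemma 2.2(2),
$$\int_0^1K(t)\,dt\ge(1-7\gamma)\Gamma_EW.$$
Since $N_\theta\le1-e^{-\theta}$, we also have $K(t)\le W$. Combining Lemmas 4.2–4.4 with $\eta\ge\gamma/2$ gives
$$(1+18\gamma)\,\mathrm{ALG}\ge\int_0^1\Big(1-2\sqrt{\frac{2\varepsilon}{\gamma t}}\Big)^{+}K(t)\,dt\ge\Big((1-7\gamma)\Gamma_E-4\sqrt{2\varepsilon/\gamma}\Big)W.$$
Theorem 2.1(2) completes the proof. ∎

### 4.2 A Matching Negative Result

We now use patience to build an instance in which $N_\theta$ bounds the rate at which the heaviest edges can be matched.

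**Theorem 4.5.** *For every $\varepsilon>0$, no algorithm has ratio greater than $\Gamma_E$ on edge weighted $\varepsilon$-small graphs, in ROM with a known graph or in the known i.i.d. model.*

*Proof.* Fix $\lambda>\Gamma_E$, and take $\theta_j,\nu_j$ from Lemma 2.2(3). Put $C=\sum_j\nu_j(1-e^{-\theta_j})$. Choose a partition
$$0=z_0<z_1<\dots<z_r=\max_j\theta_j$$
which contains every $\theta_j$ and has gaps $\Delta_k=z_k-z_{k-1}\le\Delta$.

There are $r$ types, each with $J$ copies, so $n=rJ$. Type $k$ is adjacent to all $M$ offline vertices. Its edge probability, patience and edge weight are
$$p_k=\frac{\Delta_k}J,\qquad\ell_k=\lfloor Me^{-z_k}\rfloor,\qquad w_k=\sum_{j:\,\theta_j\ge z_k}\nu_j .$$
If $X_j$ counts the matched vertices whose type has $z_k\le\theta_j$, then the matching has weight $\sum_j\nu_jX_j$. We let $J\to\infty$, and then $M\to\infty$.

*Online algorithms.* Let $m$ be the pace of an algorithm. The $i$-th arrival increases $\mathbb E[X_j]$ by at most
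$$M\Big(m\big(\tfrac in\big)-m\big(\tfrac{i-1}n\big)\Big).$$
Also, when $a$ offline vertices are unmatched, an arrival of type $k$ is matched with probability at most $p_k\min\{\ell_k,a\}$. By Jensen's inequality, the increase is therefore also at most
$$\frac Mn\sum_{k:\,z_k\le\theta_j}\Delta_k\min\big\{e^{-z_k},1-m(\tfrac{i-1}n)\big\}\le\frac MnN_{\theta_j}\big(m(\tfrac{i-1}n)\big),$$
up to errors which sum to $o(M)$ by (3.2).

The function $N_{\theta_j}$ is Lipschitz, and $m$ increases by at most $\max_kp_k=o(1)$ per arrival. Summing over $i$ gives $\mathbb E[X_j]\le M(F_{\theta_j}(m)+o(1))$. By the choice of $\theta_j$ and $\nu_j$,
$$\mathrm{ALG}\le(\lambda C+o(1))M.$$

*The benchmark.* Process the types in the order $1,\dots,r$, using at most $J$ copies of each. Let each copy of type $k$ probe a string of $\ell_k$ unmatched vertices.

As long as enough vertices remain, these trials are independent, with success probability $1-(1-p_k)^{\ell_k}$. By Chebyshev's inequality, type $k$ then produces $(\Delta_ke^{-z_k}\pm o(1))M$ matches with probability $1-o(1)$. Enough vertices do remain, because
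$$\sum_{i\le k}\Delta_ie^{-z_i}<1-e^{-z_k}.$$
Since $\Delta_ke^{-z_k}\ge e^{-\Delta}(e^{-z_{k-1}}-e^{-z_k})$, the benchmark obtains at least $(e^{-\Delta}C-o(1))M$.

The ratio is thus at most $\lambda e^\Delta+o(1)$. Letting $\Delta\to0$ and $\lambda\downarrow\Gamma_E$ completes the proof. ∎

## 5 Conclusion and Open Problems

For small edge probabilities and arbitrary patience, the optimal ratios in the random order and i.i.d. models are $\Gamma_V$ and $\Gamma_E$, whether or not the input is known. The guarantees of our algorithms use only that the allowed strings are closed under taking subsequences. They therefore also hold when probes have costs and each online vertex has a budget, although efficiency then requires an oracle for $\Phi_v$.

Several questions remain. Can $\Gamma_V$ and $\Gamma_E$ be attained for a known graph in ROM with arbitrary probabilities? What is the optimal ratio for a known vertex weighted graph in adversarial order? The error term $O(\varepsilon^{1/8})$ decays slowly, and we have not tried to optimize it. Finally, Theorem 4.5 uses large patience, so the edge weighted ratio for unit patience may be larger than $\Gamma_E$.

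## A Relaxing the Committal Benchmark

We prove Theorem 2.1. A probe with a matched endpoint only returns an independent coin, which could be simulated instead. We may therefore assume that the benchmark never makes such a probe, and then that it is deterministic.

Let $\delta:=\gamma^2$. For each $u$, independently draw $B_u\sim\mathrm{Ber}(1-\delta)$ and $E_u\sim\mathrm{Exp}(1)$. Define
$$T_u:=B_uZ_u+\delta E_u .$$
This decomposition is due to Gaver and Lewis [14]. The Laplace transform of $T_u$ is
$$\Big(\delta+\frac{1-\delta}{1+s}\Big)\frac1{1+\delta s}=\frac1{1+s},$$
so the $T_u$ are independent $\mathrm{Exp}(1)$ variables. Run the benchmark with thresholds $T$, and let $I_{u,v}$ indicate that it probes $(u,v)$.

The next lemma considers values which depend on $Z$. It shows that the probes of $v$ are worth little more than a single string chosen with knowledge of those values.

**Lemma A.1.** *Fix $v\in V$ and $\bar g\in\mathbb R_{\ge0}^U$. If $g$ is a function of $Z$ with $0\le g\le\bar g$, then*
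$$\mathbb E\sum_up_{u,v}I_{u,v}\,g_u\le\mathbb E[\Phi_v(g)]+3\sqrt{\varepsilon/\delta}\ \Phi_v(\bar g).$$

*Proof.* Let $u_1,\dots,u_k$ be the vertices probed from $v$, in order, where $k$ is random. Let $p_i=p_{u_i,v}$, and let $X_i$ indicate that the $i$-th probe succeeds. Let $\mathcal H_i$ be the full history of the benchmark just before this outcome is seen. Define
$$\widetilde p_i:=\mathbb P[X_i=1\mid\mathcal H_i,Z].$$
For $i>k$, set $p_i=\widetilde p_i=X_i=0$, and let $\mathcal H_i$ be the final history.

*A martingale.* A given history confines each $T_u$ to an interval. Hence the pairs $(T_u,Z_u)$ remain independent over $u$ after conditioning on it. It follows that $\widetilde p_i$ depends only on $\mathcal H_i$ and $Z_{u_i}$. Since the $u_i$ are distinct,
$$\mathbb E[\widetilde p_i\mid\mathcal H_i,Z_{u_1},\dots,Z_{u_{i-1}}]=p_i .$$
Thus $S_j:=\sum_{i\le j}(p_i-\widetilde p_i)$ is a martingale.

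Because of the term $\delta E_u$, for all $x,d\ge0$ we have
$$\mathbb P[T_u>x+d\mid Z_u]\ge e^{-d/\delta}\,\mathbb P[T_u>x\mid Z_u].$$
Therefore $\widetilde p_i\le d_{u_i,v}/\delta\le2\varepsilon/\delta$. Also $\mathbb E\sum_i\widetilde p_i=\mathbb E\sum_iX_i\le1$. The second moment of the martingale is thus at most $\mathbb E\sum_i\widetilde p_i^{\,2}\le2\varepsilon/\delta$. Doob's inequality gives
$$\mathbb E\max_j|S_j|\le3\sqrt{\varepsilon/\delta}.\tag{A.1}$$

*Telescoping.* For $0\le i\le k$, let $C_i$ be the largest expected $g$-value of a string which avoids $u_1,\dots,u_i$ and has length at most $\ell_v-i$. Then
$$\Phi_v(g)=C_0\ge C_1\ge\dots\ge C_k\ge0,\qquad C_{i-1}\ge p_ig_{u_i}+(1-p_i)C_i .$$
Only the last probe can succeed, so $\sum_iX_iC_i\le C_k$. Summing over $i$,
$$\sum_ip_ig_{u_i}\le C_0-C_k+\sum_ip_iC_i\le\Phi_v(g)+\sum_i(p_i-X_i)C_i .$$
Each $C_i$ is determined by $\mathcal H_i$ and $Z$. We may therefore replace $X_i$ by $\widetilde p_i$ when taking expectations. With $C_{k+1}:=0$, summation by parts gives
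$$\sum_{i\le k}(p_i-\widetilde p_i)C_i=\sum_{i\le k}S_i(C_i-C_{i+1})\le\Phi_v(\bar g)\max_j|S_j| .$$
The lemma now follows from (A.1). ∎

*Proof of Theorem 2.1.* Define
$$y_{u,v}:=\frac{Z_u}{Z_u+2\delta}\cdot p_{u,v}\,\mathbb E[I_{u,v}\mid Z].$$

*Part 1.* If $(u,v)$ is probed, then all earlier probes to $u$ failed. Raising $T_u$ does not change the run up to that point. So $I_{u,v}$ is nondecreasing in $T_u$, and $y_{u,v}$ is nondecreasing in $Z_u$.

All probes to $u$ except possibly the last one fail, and $p_{u,v}\le d_{u,v}$. Hence $\sum_vp_{u,v}I_{u,v}\le T_u+\varepsilon$. Since $\mathbb E[T_u\mid Z]+\varepsilon\le Z_u+2\delta$, we obtain $\sum_vy_{u,v}\le Z_u$.

*Part 2.* We have $\mathrm{OPT}(G)=\sum_{u,v}w_{u,v}p_{u,v}\mathbb E[I_{u,v}]$. For fixed $Z_{-u}$, both factors of $y_{u,v}$ are nondecreasing in $Z_u$, so they are nonnegatively correlated. By the AM–GM inequality,
$$\mathbb E\Big[\frac{Z_u}{Z_u+2\delta}\Big]\ge1-\sqrt{\delta/2}\ \mathbb E\big[Z_u^{-1/2}\big]=1-\sqrt{\pi\delta/2}\ge1-2\gamma .$$
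This proves part 2.

*Part 3.* Let $\alpha$ be a minimizer in (2.1) for the capacities $c$. We take it from the first optimal vertex of the dual polyhedron, in some fixed order. Then $\alpha$ is $\mathcal G$-measurable and takes finitely many values.

Lemma A.1 requires a deterministic upper bound on the values, so we first raise the unusually low prices. Let $a_u$ be the least number with
$$\mathbb E\big[c_u\mathbf 1[\alpha_u\le a_u]\big]\ge\gamma\,\mathbb E[c_u],$$
and put $\alpha'_u=\max\{\alpha_u,a_u\}$. By minimality,
$$\mathbb E[c_u(\alpha_u'-\alpha_u)]\le\gamma\,a_u\mathbb E[c_u],\qquad\mathbb E[c_u\alpha_u]\ge(1-\gamma)\,a_u\mathbb E[c_u].$$
Since $\gamma\le1/2$, it follows that
$$\mathbb E[c_u\alpha'_u]\le(1+2\gamma)\,\mathbb E[c_u\alpha_u].\tag{A.2}$$

The Cauchy–Schwarz inequality and the moment condition give $\mathbb P[\alpha_u\le a_u]\ge\gamma^2/6$. Hence
$$(w_{u,v}-a_u)^+\le6\gamma^{-2}\,\mathbb E\big[(w_{u,v}-\alpha_u)^+\big].$$
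Since $\Phi_v$ is monotone, homogeneous and convex,
$$\Phi_v\big((w_{\cdot,v}-a)^+\big)\le6\gamma^{-2}\,\mathbb E\big[\Phi_v\big((w_{\cdot,v}-\alpha)^+\big)\big].$$

Apply Lemma A.1 with $g=(w_{\cdot,v}-\alpha')^+$ and $\bar g=(w_{\cdot,v}-a)^+$. Here $g$ is $\mathcal G$-measurable, and $\sqrt{\varepsilon/\delta}=\gamma^3$. Therefore
$$\mathbb E\sum_uz_{u,v}(w_{u,v}-\alpha'_u)^+\le\mathbb E\sum_up_{u,v}I_{u,v}\,g_u\le(1+18\gamma)\,\mathbb E\big[\Phi_v\big((w_{\cdot,v}-\alpha)^+\big)\big].\tag{A.3}$$

Finally,
$$\sum_{u,v}w_{u,v}z_{u,v}\le\sum_uc_u\alpha'_u+\sum_{u,v}z_{u,v}(w_{u,v}-\alpha'_u)^+ .$$
Take expectations, and apply (A.2), (A.3) and (2.1). ∎

## B Deferred Proofs

*Proof of Lemma 2.2.* Call a pace **admissible** if $m'\le N_\infty(m)$ almost everywhere. Given any pace $m$, let
$$\widetilde m(t)=\int_0^t\min\{m',N_\infty(m)\}.$$
Then $\widetilde m\le m$. Hence $\widetilde m$ is admissible, and $F_\theta(\widetilde m)\ge F_\theta(m)$ for every $\theta$. It therefore suffices to consider admissible paces.

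An admissible pace has $m'\le1$. Writing $1-m=e^{-x}$, admissibility reads $x'\le1+x$, so $m(1)\le\Gamma_V<5/6$.

The derivatives of admissible paces form a closed, bounded, convex subset of $L^2[0,1]$, which is weakly compact. Each $F_\theta$ is concave and norm continuous, and hence weakly upper semicontinuous. In particular, the supremum defining $\Gamma_E$ is attained by an admissible pace $m^*$.

*Part 3.* The sets $\{m:F_\theta(m)\ge\lambda(1-e^{-\theta})\}$ are weakly closed and have empty intersection. By compactness, finitely many of them, indexed by $\theta_1,\dots,\theta_r$, already have empty intersection. Consider the vectors $b\in\mathbb R^r$ for which some admissible $m$ satisfies
$$b_j\le F_{\theta_j}(m)-\lambda(1-e^{-\theta_j})\qquad\text{for all }j.$$
They form a convex set which is disjoint from the open positive orthant. A separating hyperplane gives nonnegative weights $\nu_j$, not all zero, with the required property. We drop the indices with $\nu_j=0$.

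*Part 2.* Let $\widehat m$ interpolate $m^*$ linearly on a grid of mesh at most $\gamma$. On a cell $[s,t]$,
$$\frac{N_\theta(m^*(t))}{N_\theta(m^*(s))}\ge\frac{1-m^*(t)}{1-m^*(s)}\ge1-6\gamma .$$
Together with Jensen's inequality on each cell, this gives $F_\theta(\widehat m)\ge(1-6\gamma)F_\theta(m^*)$. Now take $m(t)=(1-\gamma)\widehat m(t)+\gamma t/2$, and use the concavity of $F_\theta$. The case $\theta=\infty$ follows by taking a limit.

*Part 1, lower bound.* Take $m'=0.3$ on $[0,0.3]$, and $m'=N_\infty(m)$ afterwards. Then $x_0:=x(0.3)=-\ln0.91$ and $1+x(1)=(1+x_0)e^{0.7}$. This gives $m(1)>0.6999$, and
$$\int_0^1(1-m)\,dt=0.2865+\int_{1+x_0}^{1+x(1)}\frac{e^{1-s}}s\,ds>0.696 .$$
Write $\mu=1-e^{-\theta}$.

If $\mu\le0.3$, then $m'\ge N_\theta(m)\ge\mu(1-m)$ throughout. Hence $F_\theta(m)\ge0.696\mu$.

If $\mu\ge0.3$, we use $N_\theta\ge N_\infty-(1-\mu)$ and $N_\infty(0.09)>0.9958$. These give
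$$F_\theta(m)\ge0.3\cdot0.2958+(0.6999-0.09)-0.7(1-\mu)\ge0.7\mu-0.0014\ge0.6953\mu .$$

*Part 1, upper bound.* Suppose that $\Gamma_E\ge0.703$, and let $x=-\ln(1-m^*)$. Letting $\theta\to0$, and using $N_\theta(a)\le\theta(1-a)$, gives $\int_0^1(1-m^*)\,dt\ge0.703$. Letting $\theta\to\infty$ gives $m^*(1)\ge0.703$, so $1+x(1)\ge2.214$.

Since $x'\le1+x$, we have $1+x(t)\ge2.214\,e^{t-1}$. Therefore
$$\int_0^1(1-m^*)\,dt\le1-\ln2.214+\int_1^{2.214}\frac{e^{1-s}}s\,ds<0.7024,$$
which is a contradiction. ∎

## C Extended Related Works

For classical matching in ROM, Mahdian and Yan [21] proved a ratio of $0.696$ without weights, and Peng and Tang [23] proved $0.698$ with vertex weights. The optimal ratio with edge weights is $1/e$ [18]. For known Poisson arrivals without weights, the optimal ratio is $1-e^{1-e}$ [10, 12]. With edge weights, Huang, Shu and Yan [16] gave an upper bound of $0.703$. These negative results use edges of probability $1$, so they do not directly apply to small probabilities.

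For probing with full patience on a known edge weighted graph, Gamlath et al. [13] obtained $1-1/e$ against the expected maximum matching. Later work reached $0.641$ with edge weights [8] and $0.705$ with vertex weights [9]. When the algorithm may choose the order of its probes, $0.698$ is possible with edge weights [23].

For arbitrary patience, Borodin and MacRury [2] extended the ratio $1-1/e$ to non-identical distributions and general probing constraints. Derakhshan, Ghasemi and MacRury [11] obtained $0.58$ offline with patience on both sides. For an unknown vertex weighted graph, the ratio $1/2$ holds in adversarial order [5], and $1-1/e$ holds in ROM under additional assumptions [4]. Small probabilities with unit patience and adversarial arrivals are studied in [15, 17, 22], where the guarantees lie between $1/2$ and $1-1/e$.
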